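\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\dv}{\operatorname{div}}

\title[The Minkowski inequality and the outward minimizing hull]{The Minkowski inequality for hypersurfaces with a nearly round hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the sharp Minkowski inequality between total absolute mean curvature and area for closed embedded hypersurfaces of $\bR^n$ whose outward minimizing hull is nearly round, and for those whose area is much larger than the area of the hull. There is no restriction on the dimension, the topology or the curvature. For arbitrary hypersurfaces the inequality remains open when $n\geq4$.
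\end{abstract}
\maketitle

\section{Introduction}
If a collapsing null shell becomes marginally trapped along a hypersurface in a time slice of Minkowski spacetime, then its energy is a multiple of the total mean curvature of that hypersurface. Penrose's inequality for the shell is then the Minkowski inequality~\cite{Penrose,Gibbons}. Wan and Wang~\cite{WW} recently established the spacetime form of this inequality under a convexity assumption. However, the shell has nonnegative density as soon as the mean curvature is nonnegative, and it is an old question whether this weaker condition suffices in a time slice. We give a partial answer in every dimension, with no sign condition on the curvature.

Let $n\geq3$, and let $\Omega\subset\bR^n$ be a nonempty bounded open set with smooth boundary $\Sigma$. Neither set needs to be connected. We denote by $\nu$ the outward unit normal, by $h$ the second fundamental form, and by $H$ its trace, so that $H=n-1$ on the unit sphere. We put $H_+=\max\{H,0\}$. Among the bounded sets of least perimeter that contain $\Omega$ there is a largest one. This is the outward minimizing hull $\Omega^*$; see~\cite{FM22}. We write $|\partial\Omega^*|$ for its perimeter, and define $r_*>0$ by
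\[
|\partial\Omega^*|=|S^{n-1}|\,r_*^{n-1}.
\]

\begin{theorem}\label{thm:main}
There is a constant $\varepsilon=\varepsilon(n)>0$ with the following property. Suppose that at least one of the following conditions holds:
\begin{itemize}
\item[(a)] $|\partial\Omega^*|\leq(1+\varepsilon)\,n\,|B^n|^{\frac1n}|\Omega^*|^{\frac{n-1}n}$.
\item[(b)] $|\partial\Omega^*|\leq\varepsilon\,|\Sigma|$.
\item[(c)] There are $x_0\in\bR^n$, $\rho\geq r_*$ and $\delta\geq0$ such that
\[
|\Sigma\setminus B_\rho(x_0)|\leq|B^{n-1}|\,\delta^{n-1}
\qquad\text{and}\qquad
\rho+9\delta<\frac{n-1}{n-2}\,r_*.
\]
\end{itemize}
Then
\begin{equation}\label{eq:Minkowski}
\int_\Sigma|H|\,d\mu\geq(n-1)\,|S^{n-1}|^{\frac1{n-1}}|\Sigma|^{\frac{n-2}{n-1}},
\end{equation}
and equality holds if and only if $\Omega$ is a round ball.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} falls short of the full conjecture. For $n\geq4$ we do not prove \eqref{eq:Minkowski} for every $\Omega$, even if $H>0$. The case left open is that of a hull which is not nearly round and satisfies $\varepsilon|\Sigma|<|\partial\Omega^*|<|\Sigma|$.
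\end{remark}

Condition (a) involves only the hull. Inside the hull, $\Sigma$ may have any number of sheets, handles and unstable minimal pieces. Since passing to the hull does not increase the isoperimetric ratio, (a) holds whenever $\Omega$ has small isoperimetric deficit. Condition (c) is explicit. It holds, for instance, if
\[
B_1\subset\Omega\subset B_\rho\qquad\text{for some }\rho<\frac{n-1}{n-2}.
\]
If in addition $\la x,\nu\rg\geq0$ on $\Sigma$, then Proposition~\ref{prop:aux} below gives \eqref{eq:Minkowski} with $H_+$ in place of $|H|$.

For convex $\Omega$, the inequality \eqref{eq:Minkowski} is one of the Alexandrov--Fenchel inequalities. Guan and Li~\cite{GL} proved it for mean convex star-shaped domains. Huisken obtained the outward minimizing case from the weak inverse mean curvature flow~\cite{HI}; see~\cite{FS}. Two weaker inequalities are known for every $\Omega$. Agostiniani, Fogagnolo, and Mazzieri~\cite{AFM} proved \eqref{eq:Minkowski} with $|\Sigma|$ replaced by $|\partial\Omega^*|$, and Brendle~\cite{Brendle} proved it with $|S^{n-1}|$ replaced by $|B^{n-1}|$. The absolute value cannot be dropped, even near the sphere~\cite{DHMT,CEK}. For $C^1$-small perturbations of the sphere, Glaudo~\cite{Glaudo} proved the inequality for $H_+$ with an arbitrarily small loss in the constant, and without loss under axial symmetry. The statement about $H_+$ above removes this loss.

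For $n=3$, the inequality \eqref{eq:Minkowski} was recently proved in general by Li and Li~\cite{LL}, by Fogagnolo and Mazzieri~\cite{FM26}, and in~\cite{MW}. The last two papers use the first variation of area under dilations to bound the area lost in passing to a hull. They then control the circumradius by the total mean curvature, using an estimate of Topping~\cite{Topping}. Long thin tubes show that there is no such control for $n\geq4$, and \cite{FM26} records these dimensions as open.

We take the dilation argument from~\cite{FM26,MW}. We carry it out with a truncated dilation and with the $p$-capacitary potentials of~\cite{AFM}, so that no regularity of the hull is needed. This gives an inequality, valid for every $\Omega$, for the area of $\Sigma$ inside a ball. In place of a bound for the circumradius, we show that the part of $\Sigma$ outside a suitable ball can be cut off at a profit. To find this ball under condition (a), we use a form of the Michael--Simon inequality in which the length scale is set by the hull.

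\subsection*{Disclosure of AI tools}
The arguments and the text of this paper were produced by an AI system.

\section{Proof of Theorem \ref{thm:main}}
Throughout this section we write $k=n-1$, $A=|\Sigma|$, $A_*=|\partial\Omega^*|$, and
\[
\Psi(a)=k\,|S^k|^{\frac1k}a^{\frac{k-1}k}.
\]
The function $\Psi$ is concave, with $\Psi(A_*)=kA_*/r_*$ and $\Psi'(A_*)=(k-1)/r_*$. Hence
\begin{equation}\label{eq:tangent}
\Psi(A)\leq\frac{A_*+(k-1)A}{r_*}.
\end{equation}
We denote by $P(E)$ the perimeter of a set $E$. The proof rests on two auxiliary inequalities.

\begin{proposition}\label{prop:aux}
For every ball $B_R(x_0)$, we have
\[
\int_\Sigma|H|\,d\mu\geq\Psi(A_*)+\frac kR\,\big(|\Sigma\cap B_R(x_0)|-A_*\big).
\]
If $\la x-x_0,\nu\rg\geq0$ on $\Sigma$, then the same inequality holds with $H_+$ in place of $|H|$.
\end{proposition}

\begin{proposition}\label{prop:confined}
Let $S\subset\Sigma$ be a compact region with smooth, possibly empty, boundary. Let $E$ be a bounded set of finite perimeter whose lower density is at least $\frac12$ at each point of $S$. Then
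\[
|S|\leq C(n)\,P(E)^{\frac1k}\Big(\int_S|H|\,d\mu+|\partial S|\Big).
\]
\end{proposition}

We begin by deducing the theorem from these two statements.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that (c) holds. We may assume that $x_0=0$, and we set $R=\frac k{k-1}r_*$. We claim that
\begin{equation}\label{eq:linear}
\int_\Sigma|H|\,d\mu\geq\frac{A_*+(k-1)A}{r_*}.
\end{equation}
By \eqref{eq:tangent}, this implies \eqref{eq:Minkowski}. For $s>0$, define $m(s)$, $\sigma(s)$ and $\gamma(s)$ by
\[
m(s)=|\Sigma\setminus B_s|=|B^k|\,\sigma(s)^k,\qquad
\gamma(s)=\mathcal H^{k-1}(\Sigma\cap\partial B_s).
\]
If $m(\rho+9\delta)=0$, then $|\Sigma\cap B_R|=A$, and \eqref{eq:linear} follows from Proposition~\ref{prop:aux}. So assume that $m(\rho+9\delta)>0$. The function $\sigma$ is nonincreasing, and it drops by less than $\delta$ on the interval $[\rho,\rho+9\delta]$. Therefore $-\sigma'<\frac19$ on a subset of positive measure. The coarea formula gives $\gamma\leq-m'=-km\sigma'/\sigma$ almost everywhere. By Sard's theorem, we can fix $s\in(\rho,\rho+9\delta)$ such that $\partial B_s$ is transversal to $\Sigma$ and
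\begin{equation}\label{eq:goodcut}
\gamma\leq\frac{km}{9\sigma}.
\end{equation}
Here and below, $m$, $\sigma$ and $\gamma$ are evaluated at $s$. Note that $s>r_*$ and $0<\sigma\leq\delta<r_*/9$. Brendle's inequality~\cite{Brendle} states that
\[
\int_S|H|\,d\mu+|\partial S|\geq k\,|B^k|^{\frac1k}|S|^{\frac{k-1}k}
\]
for every compact hypersurface $S$ with boundary. Applying it to $\Sigma\setminus B_s$ gives
\begin{equation}\label{eq:outer}
\int_{\Sigma\setminus B_s}|H|\,d\mu\geq\frac{km}{\sigma}-\gamma.
\end{equation}
Moreover, the vector field $x/|x|$ has positive divergence on $\Omega\setminus B_s$. Hence
\begin{equation}\label{eq:lid}
\mathcal H^k(\Omega\cap\partial B_s)\leq m.
\end{equation}

Next, we round off the corner of $\Omega\cap B_s$. Let $f_1$ be a smooth defining function for $\Omega$, negative inside, and let $f_2=|x|-s$. Fix a smooth convex function $\chi$ with $\chi(t)=\max\{t,0\}$ for $|t|\geq1$, and put
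\[
\Omega_j=\big\{f_2+j^{-1}\chi\big(j(f_1-f_2)\big)<0\big\}\subset\Omega\cap B_s.
\]
For $j$ large, the boundary $\Sigma_j$ of $\Omega_j$ is smooth. It agrees with $\partial(\Omega\cap B_s)$ outside a strip of width $O(j^{-1})$ along $\Sigma\cap\partial B_s$. After rescaling by the factor $j$ about a point of the corner, the strip converges smoothly to a cylinder over a convex plane arc. This arc turns through the exterior angle of the corner, which is less than $\pi$. Consequently, the integral of $|H|$ over the strip is at most $\pi\gamma+o(1)$. Together with \eqref{eq:goodcut}, \eqref{eq:outer} and \eqref{eq:lid}, this gives
\begin{align}
\int_\Sigma|H|\,d\mu-\int_{\Sigma_j}|H|\,d\mu
&\geq\frac{km}\sigma-(\pi+1)\gamma-\frac{km}s-o(1)\notag\\
&\geq\frac{km}{2\sigma}-\frac{km}{r_*}-o(1).\label{eq:profit}
\end{align}

Let $A_{*,j}$ be the perimeter of the hull of $\Omega_j$. We have $A_{*,j}\leq A_*$. Since $\Omega_j^*\cup(\Omega\setminus\Omega_j)$ contains $\Omega$, we also have
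\[
A_*\leq A_{*,j}+P(\Omega\setminus\Omega_j)\leq A_{*,j}+2m+o(1).
\]
In particular, $\Omega_j$ is nonempty for $j$ large. By concavity, $\Psi(A_{*,j})\geq kA_{*,j}/r_*$. Finally, $\Sigma_j\subset B_R$ and $|\Sigma_j|\geq A-m-o(1)$. Applying Proposition~\ref{prop:aux} to $\Omega_j$, we obtain
\[
\int_{\Sigma_j}|H|\,d\mu\geq\frac{A_{*,j}+(k-1)|\Sigma_j|}{r_*}
\geq\frac{A_*+(k-1)A-(k+1)m}{r_*}-o(1).
\]
Adding \eqref{eq:profit} and letting $j\to\infty$ yields
\[
\int_\Sigma|H|\,d\mu\geq\frac{A_*+(k-1)A}{r_*}+m\Big(\frac k{2\sigma}-\frac{2k+1}{r_*}\Big).
\]
The last term is positive because $\sigma<r_*/9$. This proves \eqref{eq:linear}.

We now turn to (a) and (b). Let $r$ be defined by $A=|S^k|\,r^k$, so that $\Psi(A)=kA/r$. Proposition~\ref{prop:confined}, with $S=\Sigma$ and $E=\Omega^*$, gives
\[
A\leq C_1r_*\int_\Sigma|H|\,d\mu
\]
for some $C_1=C_1(n)$. Hence \eqref{eq:Minkowski} holds strictly if $r>kC_1r_*$. This settles (b), provided that $\varepsilon<(kC_1)^{-k}$.

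Suppose that (a) holds and that $\int_\Sigma|H|\,d\mu\leq\Psi(A)$. We will show that (c) holds if $\varepsilon$ is small. We rescale so that $r_*=1$, and let $C$ denote constants depending only on $n$. By the preceding paragraph, $A\leq C$, and hence $\int_\Sigma|H|\,d\mu\leq C$. By the quantitative isoperimetric inequality~\cite{FMP}, after a translation the symmetric difference of $\Omega^*$ and $B_1$ has volume at most $C\sqrt\varepsilon$. We can therefore choose $s_0\in(1,1+\frac1{4k})$ such that
\[
P(\Omega^*\cap B_{s_0})+P(\Omega^*\setminus B_{s_0})\leq|S^k|+C\sqrt\varepsilon.
\]
The isoperimetric inequality gives $P(\Omega^*\cap B_{s_0})\geq|S^k|-C\sqrt\varepsilon$. Thus the set $E=\Omega^*\setminus B_{s_0}$ satisfies $P(E)\leq C\sqrt\varepsilon$. Since $A\leq C$, there is $\rho\in(1+\frac1{4k},1+\frac1{2k})$ such that $\partial B_\rho$ is transversal to $\Sigma$ and $\gamma(\rho)\leq C$. Proposition~\ref{prop:confined}, with $S=\Sigma\setminus B_\rho$, now gives
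\[
|\Sigma\setminus B_\rho|\leq C\varepsilon^{\frac1{2k}}.
\]
As $\frac k{k-1}-\rho>\frac1{2k}$, condition (c) holds for $\varepsilon$ small. This completes the proof of \eqref{eq:Minkowski}.

It remains to discuss equality, which clearly holds for balls. For the converse, we use a first variation as in~\cite{WW}. Suppose that equality holds. We have seen that (c) is then satisfied. This condition is preserved by diffeomorphisms of $\bR^n$ that are $C^1$-close to the identity, after increasing $\rho$ and $\delta$ slightly. So if $\varphi\in C^\infty(\Sigma)$ is supported in $\{H\neq0\}$, then \eqref{eq:Minkowski} holds for the hypersurfaces $\{x+t\varphi(x)\nu(x):x\in\Sigma\}$ with $|t|$ small. Differentiating at $t=0$ gives
\[
\int_\Sigma\Big(\operatorname{sgn}(H)\,(H^2-|h|^2)-\frac{k-1}r\,H\Big)\varphi\,d\mu=0.
\]
Therefore $H^2-|h|^2=\frac{k-1}r|H|$ wherever $H\neq0$. Since $|h|^2\geq H^2/k$, at each point we have either $H=0$ or $|H|\geq k/r$. No component of $\Sigma$ is minimal, so $|H|\geq k/r$ everywhere. But $\int_\Sigma|H|\,d\mu=kA/r$. Hence $|H|=k/r$ and $|h|^2=H^2/k$ on $\Sigma$. Every component is thus a round sphere of radius $r$, and there is only one component because $A=|S^k|\,r^k$.
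\end{proof}

We next prove Proposition~\ref{prop:confined}. The argument combines the proof of Gustin's boxing inequality~\cite{Gustin} with the covering argument of Allard~\cite{Allard}; compare~\cite{MS}.

\begin{proof}[Proof of Proposition \ref{prop:confined}]
We may assume that $S$ is nonempty. For each $x\in S$, there is a radius $t$ such that $E$ occupies exactly one quarter of the volume of $B_t(x)$. The relative isoperimetric inequality gives $t^k\leq C\,P(E;B_t(x))$. By Vitali's covering lemma, $S$ is covered by balls $B_{t_i}(x_i)$ with
\[
\sum_it_i^k\leq C_0P(E),\qquad C_0=C_0(n).
\]
Put $\theta=|S|/(2^{k+1}C_0P(E))$. The balls with $|S\cap B_{t_i}(x_i)|<2^k\theta t_i^k$ cover at most half of the area of $S$. Let $G$ be the part of $S$ covered by the remaining balls. Then $|G|\geq\frac12|S|$, and each $x\in G$ satisfies $|S\cap\bar B_t(x)|\geq\theta t^k$ for some $t>0$. Let $t_0=t_0(x)$ be the largest such $t$. Note that
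\[
t_0<T:=(2|S|/\theta)^{\frac1k}=\big(2^{k+2}C_0P(E)\big)^{\frac1k}.
\]
Let $\kappa$ be the sum of the measure $|H|\,d\mu$ on $S$ and the area measure of $\partial S$. The monotonicity formula~\cite[Section~5.1]{Allard} gives
\[
\theta\leq\frac{|S\cap\bar B_{t_0}(x)|}{t_0^k}
\leq\frac{|S|}{T^k}+\int_{t_0}^T\frac{\kappa(\bar B_t(x))}{t^k}\,dt.
\]
The first term on the right equals $\theta/2$. Hence there is $t\in(t_0,T)$ such that $\kappa(\bar B_t(x))\geq\theta t^k/(2T)$. By the maximality of $t_0$,
\[
|S\cap\bar B_{5t}(x)|\leq\theta\,(5t)^k\leq2\cdot5^k\,T\,\kappa(\bar B_t(x)).
\]
A second application of Vitali's lemma gives $\frac12|S|\leq|G|\leq2\cdot5^k\,T\,\kappa(\bR^n)$, as claimed.
\end{proof}

The remainder of the section is devoted to Proposition~\ref{prop:aux}. We may assume that $x_0=0$. Let $U$ be the unbounded component of $\bR^n\setminus\bar\Omega$, and let $\Sigma'=\partial U\subset\Sigma$. Filling in the other components does not change the hull. For $1<p<n$, let $u_p$ be the $p$-harmonic function on $U$ which equals $1$ on $\Sigma'$ and tends to $0$ at infinity. It is positive, belongs to $C^1(\bar U)$, and minimizes the $p$-energy. We set
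\[
w_p=-(p-1)\log u_p,\qquad
C_p=\Big(\frac{p-1}{n-p}\Big)^{p-1}\frac1{|S^k|}\int_U|Du_p|^p\,dx.
\]
On $\Sigma'$ we have $|Dw_p|=(p-1)|Du_p|$. We use two results of Agostiniani, Fogagnolo, and Mazzieri~\cite{AFM}. The first compares the boundary value of their monotone quantity with its limit at infinity, and is the basis of their $L^p$-Minkowski inequality. In our notation, it reads
\begin{equation}\label{eq:AFM}
\int_{\Sigma'}|Dw_p|^p\,d\mu\geq(n-p)^p\,|S^k|\,C_p^{\frac{n-p-1}{n-p}}.
\end{equation}
The second, for which see also~\cite{FM22}, is
\begin{equation}\label{eq:caplimit}
\lim_{p\to1}C_p=\frac{A_*}{|S^k|}.
\end{equation}

The following lemma is a pointwise version of the boundary gradient estimates in~\cite{Moser,KN}.

\begin{lemma}\label{lem:barrier}
Let $b$ be a smooth function on $\Sigma'$ with $b>H_+$. If $p$ is sufficiently close to $1$, then $|Dw_p|\leq b$ on $\Sigma'$.
\end{lemma}

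\begin{proof}
Fix a ball $B_a(y)\subset\Omega$. Comparison with its capacitary potential gives $w_p\leq(n-p)\log(|x-y|/a)$. Let $s$ denote the distance to $\Sigma'$ in $U$. It follows that $w_p\leq L$ on $\{s\leq1\}$, where $L$ does not depend on $p$.

We extend $b$ to a collar of $\Sigma'$ so that it is constant along normal lines. For $K>0$, consider
\[
v=b\,\phi(s),\qquad\phi(s)=s+Ks^2.
\]
The function $q=\phi/\phi'$ satisfies $0\leq q\leq s$ and $0\leq q'\leq1$. Since $Db$ is orthogonal to $Ds$, we have $|Dv|\geq b$ and
\[
\frac{Dv}{|Dv|}=\frac{Ds+q\,D\log b}{\sqrt{1+q^2|D\log b|^2}}.
\]
The divergence of this vector field is $H+O(s)$, uniformly in $K$, where $H$ is evaluated at the nearest point of $\Sigma'$. We can therefore fix $\tau\in(0,1)$ and $c>0$, independent of $K$, such that
\[
\dv\frac{Dv}{|Dv|}\leq|Dv|-c\qquad\text{on }\{0\leq s\leq\tau\}.
\]
We then fix $K$ so large that $v\geq L$ on $\{s=\tau\}$. For $p$ close to $1$, we obtain
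\[
\Delta_pv=|Dv|^{p-1}\Big(\dv\frac{Dv}{|Dv|}+(p-1)\frac{D^2v(Dv,Dv)}{|Dv|^3}\Big)\leq|Dv|^p
\]
on this collar. Consequently,
\[
\Delta_p\,e^{-\frac v{p-1}}=(p-1)^{1-p}e^{-v}\big(|Dv|^p-\Delta_pv\big)\geq0.
\]
On the boundary of the collar we have $e^{-v/(p-1)}\leq u_p$. The comparison principle gives $0\leq w_p\leq v$ on the collar. Both functions vanish on $\Sigma'$, so $|Dw_p|\leq|Dv|=b$ there.
\end{proof}

\begin{lemma}\label{lem:Pohozaev}
Let $X$ be a smooth bounded vector field on $\bR^n$ such that $DX$ is symmetric and $0\leq DX\leq R^{-1}I$. Then
\[
\int_{\Sigma'}|Dw_p|^p\la X,\nu\rg\,d\mu\leq\frac kR\,(n-p)^{p-1}|S^k|\,C_p.
\]
\end{lemma}

\begin{proof}
Since $u_p$ minimizes the $p$-energy, the tensor
\[
Q=|Du_p|^p\,I-p\,|Du_p|^{p-2}Du_p\otimes Du_p
\]
is weakly divergence-free in $U$. It is integrable, and continuous up to $\Sigma'$. On $\Sigma'$ the gradient of $u_p$ is normal, so $Q(X,\nu)=-(p-1)|Du_p|^p\la X,\nu\rg$. The divergence theorem, with a cutoff at infinity, gives
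\[
(p-1)\int_{\Sigma'}|Du_p|^p\la X,\nu\rg\,d\mu=\int_U\la Q,DX\rg\,dx.
\]
Where $Du_p\neq0$, put $e=Du_p/|Du_p|$. Since $p>1$ and $0\leq DX\leq R^{-1}I$,
\[
\la Q,DX\rg=|Du_p|^p\big(\dv X-p\,\la D_eX,e\rg\big)\leq\frac kR\,|Du_p|^p.
\]
Multiplying by $(p-1)^{p-1}$ and using the definition of $C_p$ gives the assertion.
\end{proof}

We can now finish the proof of Proposition~\ref{prop:aux}. Fix $R'\in(0,R)$, and choose a smooth, concave, nondecreasing function $g:[0,\infty)\to[0,1]$ with $g(t)=t/R$ for $t\leq R'$. The vector field $X=g(|x|)\,x/|x|$ satisfies $|X|\leq1$ and the hypotheses of Lemma~\ref{lem:Pohozaev}. Let $b$ be as in Lemma~\ref{lem:barrier}. Since $1-\la X,\nu\rg\geq0$, the two lemmas and \eqref{eq:AFM} give
\begin{align*}
\int_{\Sigma'}b^p\,(1-\la X,\nu\rg)\,d\mu
&\geq\int_{\Sigma'}|Dw_p|^p\,(1-\la X,\nu\rg)\,d\mu\\
&\geq(n-p)^p|S^k|\,C_p^{\frac{n-p-1}{n-p}}-\frac kR\,(n-p)^{p-1}|S^k|\,C_p
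\end{align*}
for $p$ close to $1$. We first let $p\to1$, using \eqref{eq:caplimit}, and then let $b$ tend to $H_+$ uniformly. This yields
\begin{equation}\label{eq:hull}
\int_\Sigma H_+\,(1-\la X,\nu\rg)\,d\mu\geq\Psi(A_*)-\frac kR\,A_*.
\end{equation}
On the other hand, $\dv_\Sigma X\geq0$ everywhere, and $\dv_\Sigma X=k/R$ in $B_{R'}$. The first variation formula gives
\begin{equation}\label{eq:firstvariation}
\int_\Sigma H\,\la X,\nu\rg\,d\mu=\int_\Sigma\dv_\Sigma X\,d\mu\geq\frac kR\,|\Sigma\cap B_{R'}|.
\end{equation}
At each point of $\Sigma$, we have
\[
|H|\geq H_+\,(1-\la X,\nu\rg)+H\,\la X,\nu\rg.
\]
If $\la x,\nu\rg\geq0$, this remains true with $H_+$ on the left-hand side. Adding \eqref{eq:hull} and \eqref{eq:firstvariation} and letting $R'\to R$ proves both assertions of Proposition~\ref{prop:aux}. \qed

\end{document}
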